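\documentclass[twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Division of multipartite states according to entanglement sudden death under general composite noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states of any number of finite-dimensional systems undergo entanglement sudden death under local Markovian noise. The generators are arbitrary, provided that all but one of them pass a nondegeneracy test, which is met whenever some dephasing acts between all levels. A state then becomes separable in finite time if and only if it is a linear combination of product states from the subspace that the noise can populate. Every other state stays distillable across a fixed cut at all times, so bound entanglement always dies abruptly. The criterion extends to genuine multipartite entanglement. If every generator passes the test, it depends only on which matrix elements vanish.
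\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Every carrier of quantum information is coupled to an environment, and this coupling gradually destroys its coherence~\cite{Zurek}. For a single system in a memoryless environment the loss is described by a few decay rates. The entanglement shared by several systems obeys different laws, and its dynamics has become a subject of its own~\cite{Aolita,Hegde}. These laws decide how long an entangled resource can be stored and how far it can be sent.

The best known of them is {\it entanglement sudden death} (ESD): a state may become separable at a finite time although its local coherences only decay exponentially~\cite{Zyczkowski,Yu1}. Under the same noise, other states stay entangled at all finite times, and we call them ESD-free. The distinction matters in practice, because weak entanglement can often be concentrated by distillation, whereas nothing can be recovered from a separable state.

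For two qubits, Huang and Zhu found the conditions for ESD under amplitude damping and under phase damping~\cite{HZ}. Li, Zhang and You treated the two noises together and showed that an entangled state is ESD-free exactly when the doubly excited level is empty~\cite{LZY}. Fanchini {\it et al.}\ showed that two-qubit ESD is generic at zero temperature~\cite{Fanchini}, and Filippov {\it et al.}\ identified the longest-lived two-qubit states~\cite{Filippov}. Beyond two qubits, An analyzed GHZ-type states under the composite noise~\cite{An}. Song {\it et al.}\ constructed qudit states that stay distillable under dephasing, and asked whether entanglement with positive partial transpose (PPT) can survive forever~\cite{Song}. General results are available when the evolution ends in the interior of the separable set~\cite{Drumond,Parez}. Hanson {\it et al.}\ showed that a Markov semigroup becomes entanglement breaking exactly when it relaxes to a unique state of full rank~\cite{Hanson}. Gong and Ashida proved that such local noise makes every $N$-party state fully separable after a time independent of $N$~\cite{Gong}. Very recently, Park proved that a channel with a PPT power also has an entanglement-breaking power~\cite{Park}.

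However, these general results describe noise that disentangles all states. Under dephasing or zero-temperature relaxation the channel never becomes entanglement breaking, and the outcome depends on the initial state. To our knowledge, the ESD-free states have then been classified only for two qubits and special generators. In this paper we classify them for any number of parties, any finite dimensions and all mixed states. Each party may have an arbitrary Lindblad generator, as long as all but one of them are {\it resolving} in the sense defined below. Any noise accompanied by arbitrarily weak dephasing of all levels is resolving, and so is every dissipative qubit generator other than pure amplitude damping. We prove that ESD is then decided by a linear condition on the initial state, and that every state violating it stays distillable forever. The same condition decides the fate of genuine multipartite entanglement.

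In Section~\ref{sec:2} we split a resolving channel into an entanglement-breaking part and a remainder that is small relative to the channel itself. In Section~\ref{sec:3} we derive a necessary condition for ESD under arbitrary local noise. In Section~\ref{sec:4} we prove that it is sufficient and make it explicit. Section~\ref{sec:5} discusses the scope of the result and concludes.

\section{The splitting of a composite noise channel}\label{sec:2}

We study $N\geq2$ noninteracting parties of finite dimension, each with its own environment. The total channel is $\bm\Phi_t=\Phi^{(1)}_t\otimes\cdots\otimes\Phi^{(N)}_t$, and $\rho(t)=\bm\Phi_t(\rho)$. This section concerns a single party of dimension $d$, whose channel $\Phi_t$ solves
\begin{equation}\label{me}
\dot\rho=G\rho+\rho G^\dag+\sum_a L_a\rho L_a^\dag ,
\end{equation}
where $G=-iH-\frac12\sum_aL_a^\dag L_a$. The operators $H$ and $L_a$ are time independent and otherwise arbitrary. In particular, the constituent noises need not commute.

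We write $\Ad K$ for the map $Y\mapsto KYK^\dag$, and $\Psi\leq\Psi'$ if $\Psi'-\Psi$ is completely positive (CP). This order is preserved by sums, compositions and tensor products of CP maps. The span $\Kr\Psi$ of the Kraus operators of a CP map is the range of its Choi matrix, and the order above is that of the Choi matrices~\cite{Choi}. Hence
\begin{equation}\label{dom}
\Kr\Psi\subseteq\Kr\Psi'\ \Longrightarrow\ \Psi\leq b\Psi'\ \text{ for some } b>0 .
\end{equation}

Let the {\it noise algebra} $\mathcal A$ be the smallest algebra that contains the identity and all $L_a$ and is closed under $Y\mapsto[G,Y]$. It need not be closed under adjoints. For every $t>0$,
\begin{equation}\label{kraus}
\Kr\Phi_t=e^{tG}\mathcal A .
\end{equation}
The argument is known from the study of supports of evolved states~\cite{Fagnola}, and we recall it. The Dyson expansion writes $\Ad(e^{-tG})\Phi_t$ as a sum of integrals of the maps $\Ad[L_{a_n}(s_n)\cdots L_{a_1}(s_1)]$ over $0\leq s_1\leq\dots\leq s_n\leq t$, with $n\geq0$ and $L_a(s)=e^{-sG}L_ae^{sG}$. Its Kraus space is therefore spanned by these products, which lie in $\mathcal A$. A linear functional that annihilates all of them does so for all real $s_j$, by analyticity. Differentiating at $s_j=0$ shows that it annihilates $\mathcal A$, which proves Eq.~(\ref{kraus}).

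We call the noise {\it resolving} if $\mathcal A$ contains an operator with $d$ distinct eigenvalues. This holds whenever some linear combination of the $L_a$ has a nondegenerate spectrum. It thus holds for any noise that includes dephasing between all levels, such as a Lindblad operator $\sqrt\Gamma\sum_jj\kb jj$ with any $\Gamma>0$.

For resolving noise we use the eigenvectors of such an operator as the levels $\ket i$. If they are not orthonormal, we make them so by a fixed invertible local transformation. This preserves the form of Eq.~(\ref{me}) and all the entanglement properties considered below. It does not preserve the normalization, which the proofs do not use.

Each $\kb ii$ is a polynomial in the chosen operator and lies in $\mathcal A$. So do $(L_a)_{ij}\kb ij$ and, for $i\neq j$,
\begin{equation}
\kb ii\,\big[G,\kb jj\big]\,\kb jj=G_{ij}\kb ij .
\end{equation}
Write $i\preceq j$ if $i=j$, or if $i$ can be reached from $j$ by steps $l\to m$ with $G_{ml}\neq0$ or some $(L_a)_{ml}\neq0$. The operators $\kb ij$ with $i\preceq j$ lie in $\mathcal A$, and they span an algebra containing $G$ and all $L_a$. Therefore
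\begin{equation}\label{incidence}
\Kr\Phi_t=\mathcal A=\spn\{\kb ij:\ i\preceq j\},\qquad t>0 .
\end{equation}

We can now state the splitting. Put $\Phi=\Phi_1$, in any unit of time. {\it For resolving noise there are CP maps $E_n$ with rank-one Kraus operators, and numbers $\delta_n$ tending exponentially to zero, such that}
\begin{equation}\label{split}
(1-\delta_n)\Phi^n\leq E_n\leq\Phi^n .
\end{equation}
The maps $E_n$ are entanglement breaking~\cite{HSR}. It is essential that the error is relative to $\Phi^n$. An error that is merely small in norm could exceed the exponentially small populations on which ESD depends.

We start as in Doeblin's treatment of Markov chains~\cite{Doeblin}, by subtracting a simple part from one time step. Let $\Delta=\sum_i\Ad\kb ii$. By Eqs.~(\ref{dom}) and (\ref{incidence}) there is $c>0$ with $2c\Delta\leq\Phi$. Set
\begin{equation}
\Theta=\Phi-c\Delta,\qquad E_n=\Phi^n-\Theta^n .
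\end{equation}
Then $\Phi/2\leq\Theta\leq\Phi$, so $\Kr\Theta=\mathcal A$. Every term of $E_n=(\Theta+c\Delta)^n-\Theta^n$ contains a factor $\Delta$, and hence has rank-one Kraus operators. It remains to prove that $\Theta^n\leq\delta_n\Phi^n$.

Group the levels into classes, with $i$ and $j$ in the same class if $i\preceq j\preceq i$. Let $Q_C$ project onto the class $C$, and put $\Pi_C=\Ad Q_C$ and $\Psi_C=\Pi_C\Psi\Pi_C$. A path that leaves a class never returns, so $Q_Caa'Q_C=Q_CaQ_Ca'Q_C$ for $a,a'\in\mathcal A$. Consequently $\Phi_C^\ell=\Pi_C\Phi^\ell\Pi_C$, where a zeroth power means $\Pi_C$.

The Kraus space of $\Theta_C$ consists of all operators on the range of $Q_C$, and so does that of $\Theta_C\Delta_C\Theta_C$. By Eq.~(\ref{dom}) there is $\kappa\in(0,1)$ such that, for every class,
\begin{equation}
\Phi_C^3\geq\Theta_C^3+c\,\Theta_C\Delta_C\Theta_C\geq\kappa^{-3}\Theta_C^3 .
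\end{equation}
Together with $\Theta_C\leq\Phi_C$ this gives
\begin{equation}\label{run}
\Theta_C^\ell\leq\kappa^{\ell-2}\,\Pi_C\Phi^\ell\Pi_C,\qquad\ell\geq0 .
\end{equation}

Next, expand each Kraus operator $K_n\cdots K_1$ of $\Theta^n$ as a sum of the terms $Q_{C_n}K_nQ_{C_{n-1}}\cdots K_1Q_{C_0}$. Only chains with $C_n\preceq\dots\preceq C_0$ contribute. A chain is determined by the number of times each class occurs in it, so there are at most $(n+2)^d$ chains. For any $m$ operators $Y_\mu$,
\begin{equation}
m\sum_\mu\Ad Y_\mu-\Ad\sum_\mu Y_\mu=\sum_{\mu<\nu}\Ad(Y_\mu-Y_\nu)\geq0 .
\end{equation}
It follows that
\begin{equation}\label{chains}
\Theta^n\leq(n+2)^d\sum_{\rm chains}\Pi_{C_n}\Theta\,\Pi_{C_{n-1}}\cdots\Theta\,\Pi_{C_0}.
\end{equation}

A chain that visits the distinct classes $B_1,\dots,B_s$, with $s\leq d$, contributes the term
\begin{equation}
\Theta_{B_s}^{\ell_s}\,\Theta\,\Theta_{B_{s-1}}^{\ell_{s-1}}\cdots\Theta\,\Theta_{B_1}^{\ell_1},\qquad\sum_j\ell_j=n+1-s .
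\end{equation}
By Eqs.~(\ref{dom}) and (\ref{incidence}) we may choose $b\geq1$ with $\Phi^2\leq b\Phi$ and $\Pi_C\leq b\Phi$ for all $C$. By Eq.~(\ref{run}) and $\Theta\leq\Phi$, the term is at most
\begin{equation}
\kappa^{n+1-3s}\,b^{2s}\,\Phi^{n+2s}\leq\kappa^{n-3d}\,b^{4d}\,\Phi^n
\end{equation}
for $n\geq1$. Thus Eq.~(\ref{split}) holds with
\begin{equation}
\delta_n=b^{4d}(n+2)^{2d}\kappa^{n-3d}.
\end{equation}

Finally, we identify the qubit noises that are not resolving. Adding multiples of the identity to the $L_a$, with the compensating change of $H$, alters $G$ by an element of $\mathcal A$ and leaves $\mathcal A$ unchanged. So we may take all $L_a$ traceless. If the noise is not resolving, every traceless element of $\mathcal A$ is nilpotent, and a linear space of nilpotent $2\times2$ matrices has dimension at most one. Either all $L_a$ vanish, or they are multiples of $\sigma_-=\kb01$ in some orthonormal basis. In the second case $[G,\sigma_-]\propto\sigma_-$ forces $H$ to be diagonal. Thus {\it every qubit generator is resolving, except unitary evolution and pure amplitude damping.}

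\section{The necessary condition for ESD under arbitrary local noise}\label{sec:3}

Several kinds of entanglement can be treated at once. Let $X$ be a set of unnormalized vectors that contains all product vectors and is mapped into itself by every operator $a_1\otimes\cdots\otimes a_N$. Let $\mathcal C_X$ be the set of finite sums of operators $\kb\psi\psi$ with $\psi\in X$.

If $X$ consists of the product vectors, $\mathcal C_X$ is the cone of fully separable states. If $X$ consists of the vectors that factorize across a given cut, we get separability across that cut. If the cut may depend on the vector, we get the biseparable states, which are those without genuine multipartite entanglement. Every map with product Kraus operators preserves $\mathcal C_X$, so a trajectory that enters $\mathcal C_X$ stays there.

To the initial state $\rho$ we attach its {\it accessible subspace}
\begin{equation}\label{S}
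S=\spn\{(a_1\otimes\cdots\otimes a_N)\psi:\ a_k\in\mathcal A_k,\ \psi\in\supp\rho\}
\end{equation}
and the complex linear space of operators
\begin{equation}\label{V}
V_X=\spn\{\kb\psi\psi:\ \psi\in X\cap S\}.
\end{equation}
When $X$ is the set of product vectors we write simply $V$. The condition we derive is a dynamical version of the range criterion~\cite{Range}.

Remove the no-jump evolution by setting
\begin{equation}
W_t=\bigotimes_ke^{tG_k},\qquad\bm\Psi_t=\Ad(W_t^{-1})\,\bm\Phi_t .
\end{equation}
The operators $\bm\Psi_t(\rho)$ and $\rho(t)$ differ by invertible local operators, so they have the same entanglement properties. By Eq.~(\ref{kraus}), for $t>0$ the map $\bm\Psi_t$ has product Kraus operators that span $\mathcal A_1\otimes\cdots\otimes\mathcal A_N$. Hence
\begin{equation}\label{support}
\supp\bm\Psi_t(\rho)=S,\qquad t>0 .
\end{equation}
Each of these Kraus operators maps $X\cap S$ into itself, so $\bm\Psi_t$ maps $V_X$ into itself. Since $\bm\Psi_t$ is an invertible linear map and $V_X$ is finite dimensional,
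\begin{equation}\label{invariance}
\bm\Psi_t(\rho)\in V_X\iff\rho\in V_X .
\end{equation}

Suppose that $\rho(t)\in\mathcal C_X$. Then $\bm\Psi_t(\rho)$ is a sum of operators $\kb\psi\psi$ with $\psi\in X$. Each $\psi$ lies in the support of this sum, and hence in $S$. So $\bm\Psi_t(\rho)\in V_X$, and Eq.~(\ref{invariance}) applies. Thus, {\it under arbitrary local Markovian noise, $\rho(t)$ can enter $\mathcal C_X$ at a finite time only if $\rho\in V_X$.}

\section{The ESD-free states under composite noise}\label{sec:4}

From now on the parties $1,\dots,N-1$ have resolving noise. The noise of party $N$ is arbitrary and may be absent. We show that the necessary condition is then sufficient:
\begin{equation}\label{main}
\rho(t)\in\mathcal C_X\ \text{for some finite } t\iff\rho\in V_X .
\end{equation}
This is our main result. In the case of full separability, it says that ESD occurs exactly when $\rho$ is a linear combination, with coefficients of either sign, of product states from its accessible subspace.

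\subsection{All states in $V_X$ enter $\mathcal C_X$ in finite time}

Let $\rho\in V_X$ and $\sigma=\rho(1)$. By Eqs.~(\ref{support}) and (\ref{invariance}), there is a finite expansion
\begin{equation}
\sigma=\sum_\alpha r_\alpha\kb{\psi_\alpha}{\psi_\alpha},\qquad\psi_\alpha\in X\cap\supp\sigma .
\end{equation}
The $r_\alpha$ can be taken real because $\sigma$ is Hermitian. Put $D=\sum_\alpha\kb{\psi_\alpha}{\psi_\alpha}$ and $R=\max_\alpha|r_\alpha|$. Then $D$ and $\sigma+RD$ belong to $\mathcal C_X$. Since $D$ is supported within $\supp\sigma$, there is also $\epsilon>0$ with $\sigma-\epsilon D\geq0$.

Apply Eq.~(\ref{split}) to the resolving parties. Let $\delta_n$ be the largest of their errors, take $n$ so large that $\delta_n<1$, and define
\begin{equation}
\bm E=E_n^{(1)}\otimes\cdots\otimes E_n^{(N-1)}\otimes\Phi_n^{(N)},\quad\bm F=\bm\Phi_n-\bm E .
\end{equation}
Put $\eta_n=1-(1-\delta_n)^{N-1}$. Each Kraus operator of $\bm E$ has rank one on $N-1$ parties, so $\bm E$ maps every positive operator to a fully separable one. Inserting Eq.~(\ref{split}) and expanding the tensor products shows that $\bm F$ and $\bm E-(1-\eta_n)\bm\Phi_n$ are sums of tensor products of local CP maps. Now choose $n$ with $\eta_n\leq\epsilon/(\epsilon+R)$. Then
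\begin{eqnarray}
\epsilon\bm E-R\bm F&=&(\epsilon+R)\big[\bm E-(1-\eta_n)\bm\Phi_n\big]\nonumber\\
&&+\big[\epsilon-\eta_n(\epsilon+R)\big]\bm\Phi_n
\end{eqnarray}
is such a sum as well. All these maps therefore preserve $\mathcal C_X$.

Since $\rho(n+1)=\bm E(\sigma)+\bm F(\sigma)$, we have the identity
\begin{eqnarray}\label{three}
\rho(n+1)&=&\bm E(\sigma-\epsilon D)+\bm F(\sigma+RD)\nonumber\\
&&+(\epsilon\bm E-R\bm F)(D).
\end{eqnarray}
The first term is fully separable, and the other two are images of elements of $\mathcal C_X$ under maps that preserve $\mathcal C_X$. Thus $\rho(n+1)\in\mathcal C_X$, which completes the proof of Eq.~(\ref{main}).

The same maps show that every state disentangles at least asymptotically. Indeed, $\bm E(\rho)$ is separable and $0\leq\rho(n)-\bm E(\rho)\leq\eta_n\rho(n)$, with $\eta_n\to0$.

\subsection{All states outside $V$ stay distillable}

We first describe $V$. Let $x,y$ be strings of levels of the resolving parties, and let $Y_{xy}=\bra xY\ket y$, which is an operator on party $N$. Write $x\preceq y$ if $x_k\preceq y_k$ for all $k$. By Eq.~(\ref{incidence}),
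\begin{equation}\label{blocks}
S=\bigoplus_x\ket x\otimes R_x,\qquad R_x=\sum_{y\succeq x}\mathcal A_N\ran\rho_{yy}.
\end{equation}
For a set $M$ of parties, let $x_My_{\bar M}$ be the string that agrees with $x$ on $M$ and with $y$ elsewhere. We call these strings the {\it hybrids} of $x$ and $y$. Let $R_{xy}$ be the intersection of the spaces $R_z$ over all hybrids $z$. We claim that
\begin{equation}\label{Vblocks}
Y\in V\iff\ran Y_{xy},\ \ran (Y_{xy})^\dag\subseteq R_{xy}\ \ \forall\,x,y .
\end{equation}

Take a product vector $\phi\otimes r\in S$. If the amplitudes $\phi_x$ and $\phi_y$ are nonzero, so is $\phi_z$ for every hybrid $z$. Hence $r\in R_{xy}$, which gives the forward implication.

For the converse, note that $V_X$ is invariant under $Y\mapsto aYa^\dag$ for $a\in\mathcal A_k$ acting on party $k$. By polarization it is invariant under $Y\mapsto aYa'^\dag$ for $a,a'\in\mathcal A_k$. Applying this to each resolving party gives
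\begin{equation}\label{polar}
Y\in V_X\ \Longrightarrow\ \kb xy\otimes Y_{xy}\in V_X .
\end{equation}
For $r\in R_{xy}$, the product vector $\big[\bigotimes_k(\ket{x_k}+\ket{y_k})\big]\otimes r$ lies in $S$. So $\kb xy\otimes\kb rr\in V$, and these operators span the space on the right of Eq.~(\ref{Vblocks}).

Now let $\rho\notin V$, fix $t$, and put $\sigma=\bm\Psi_t(\rho)$. By Eq.~(\ref{invariance}), $\sigma\notin V$. Exchanging $x$ and $y$ if necessary, we find a hybrid $z=x_My_{\bar M}$, a vector $r\perp R_z$ and a vector $r'$ with $\bra r\sigma_{xy}\ket{r'}\neq0$. Consider the cut that separates $M\cup\{N\}$ from $\bar M$, and set
\begin{eqnarray}
&&\ket u=\ket{x_M}\ket r,\qquad\ket v=\ket{x_{\bar M}},\nonumber\\
&&\ket{u'}=\ket{y_M}\ket{r'},\qquad\ket{v'}=\ket{y_{\bar M}}.
\end{eqnarray}
Then $\bra{u,v}\sigma\ket{u',v'}\neq0$, while $\sigma\ket{u,v'}=0$ because $\ket{u,v'}\perp S$. In particular $v\neq v'$, so the cut is nontrivial. The partial transpose $\sigma^\Gamma$ on $\bar M$ satisfies
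\begin{equation}
\bra{u,v'}\sigma^\Gamma\ket{u,v'}=0,\qquad\bra{u,v'}\sigma^\Gamma\ket{u',v}\neq0 .
\end{equation}
It therefore has a negative expectation value in some vector $\lambda\ket{u,v'}+\ket{u',v}$, whose Schmidt rank is at most two. So $\sigma$ can be locally projected onto an entangled two-qubit state, and every such state is distillable~\cite{Distill}.

Distillability across a cut at time $t$ implies distillability across it at all earlier times, and there are finitely many cuts. Thus {\it every state either becomes fully separable in finite time or stays distillable across one fixed cut at all times.}

A group of resolving parties is itself a resolving party, since its algebra contains all projectors onto strings. Hence bound entanglement across any cut dies in finite time if the noise on one side is resolving. This answers the question of Ref.~\cite{Song} in the negative for dephasing that acts between all levels of at least one party. It does not cover the special model of that paper, in which two levels remain coherent on both sides.

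\subsection{The division is fixed by the vanishing matrix elements}

Suppose now that all $N$ parties are resolving, and let $x,y$ be strings of length $N$. Then $S$ is spanned by the strings in
\begin{equation}\label{P}
P=\{x:\ x\preceq y\ \text{for some } y\text{ with }\rho_{yy}>0\}.
\end{equation}
The argument for Eq.~(\ref{polar}) now applies to every party. It shows that $V_X$ is spanned by those $\kb xy$ for which some $\psi\in X\cap S$ has $\psi_x\psi_y\neq0$.

A vector that factorizes across $M|\bar M$ and has $\psi_x\psi_y\neq0$ also has nonzero amplitudes on $x_My_{\bar M}$ and $y_Mx_{\bar M}$. Conversely, if $x$, $y$ and these two hybrids are in $P$, then $(\ket{x_M}+\ket{y_M})\otimes(\ket{x_{\bar M}}+\ket{y_{\bar M}})$ is such a vector in $S$. Fully product vectors were treated in the same way above. Note also that $\rho_{xy}\neq0$ implies $x,y\in P$. Equation~(\ref{main}) therefore gives the following.

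(i) {\it The state becomes fully separable in finite time iff, for every $\rho_{xy}\neq0$, all hybrids of $x$ and $y$ are in $P$.}

(ii) {\it It becomes separable across $M|\bar M$ in finite time iff, for every $\rho_{xy}\neq0$, both $x_My_{\bar M}$ and $y_Mx_{\bar M}$ are in $P$.}

(iii) {\it It becomes biseparable in finite time iff, for every $\rho_{xy}\neq0$, there is a nontrivial cut, which may depend on $x$ and $y$, whose two hybrids are in $P$.}

(iv) {\it Every state becomes, in finite time, a mixture of superpositions of two product vectors. Its Schmidt number across every cut is then at most two.}

For (iv), let $X$ consist of the sums of two product vectors and take $\psi=\ket x+\ket y$. Comparing a coherence with the populations of its hybrids is familiar from the separability criteria of G\"uhne and Seevinck~\cite{GS}. Those criteria give necessary conditions for separability at a fixed time. Here the vanishing of the same quantities decides the long-time behavior in both directions.

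The rates and the sizes of the matrix elements thus affect when entanglement dies, but not whether it dies. The test takes a time polynomial in the total dimension, although deciding separability itself is NP-hard~\cite{Gurvits}.

\subsection{The ESD-free states of qubits}

Let $N$ qubits undergo amplitude damping and phase damping, with any positive rates. Identify a string with its set of excited qubits, so that $\preceq$ is inclusion. Every hybrid of $x$ and $y$ is contained in the hybrid $x\cup y$. By (i), the state is ESD-free iff
\begin{equation}\label{qubits}
\exists\,x,y:\quad\rho_{xy}\neq0\ \text{ and }\ \rho_{ww}=0\ \ \forall\,w\supseteq x\cup y .
\end{equation}
For $N=2$ this reads $\rho_{01,10}\neq0$ and $\rho_{11,11}=0$, which is the result of Ref.~\cite{LZY}. The same criterion holds for bosonic modes with loss, dephasing and bounded photon number, with $x\cup y$ replaced by the componentwise maximum.

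Genuine multipartite entanglement is equally simple, for any resolving qubit noises. If $x_k=y_k$ for some $k$, the cut that isolates qubit $k$ satisfies (iii). Otherwise $y$ is the complement $\bar x$ of $x$, and the hybrids across the nontrivial cuts are exactly the other complementary pairs. Thus {\it genuine multipartite entanglement survives at all times iff $P$ contains exactly one complementary pair $\{x,\bar x\}$ and $\rho_{x\bar x}\neq0$.}

For example, under amplitude and phase damping the W state of $N\geq3$ qubits becomes biseparable in finite time, yet stays distillable across every cut. The GHZ state becomes fully separable, as found in Ref.~\cite{An}. Flipping some but not all of its qubits beforehand preserves its genuine multipartite entanglement at all times.

Finally, consider two qubits with arbitrary generators, at least one of which is resolving. If $S$ is the whole space, $V$ contains every operator and ESD occurs. Otherwise Eq.~(\ref{blocks}) shows that $S$ is orthogonal to a product vector, which we may call $\ket{11}$. Every product vector in $S$ then has a factor $\ket0$. So every state in $V$ has $\rho_{11,11}=\rho_{01,10}=0$. The partial transpose of such a state differs from it only by a phase on $\ket{01}$, and two-qubit PPT states are separable~\cite{PPT}. Hence no entangled state lies in $V$. By Eq.~(\ref{support}), {\it an entangled two-qubit state is ESD-free iff}
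\begin{equation}\label{det}
\det\rho(t)=0\quad\text{for one, and then every, } t>0 .
\end{equation}

\section{Discussion and conclusion}\label{sec:5}

Yu and Eberly found states that are ESD-free under each of two noises but die under their sum~\cite{Yu2}. For two qubits this was explained in Ref.~\cite{LZY} by the escape of the state from an ESD-free subspace. Statement (i) gives the general mechanism. Under pure dephasing, $P$ is the set of initially populated strings. A second noise replaces it by its closure under the new transitions, and ESD sets in exactly when this closure supplies all the missing hybrids. Only the presence of a transition matters, so the change occurs at arbitrarily small rates.

Finite temperature~\cite{AlQasimi} is the extreme case of this mechanism. If a channel relaxes to a unique state of full rank, its Choi matrix has full rank at long times. By Eq.~(\ref{kraus}) its noise algebra is then the full matrix algebra. When this holds for every party, $S$ is the whole space and all states die, in agreement with Refs.~\cite{Hanson,Gong}. Unlike Ref.~\cite{Gong}, our argument gives a death time that depends on the state and on $N$.

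Our hypothesis cannot be relaxed to allow two non-resolving parties, as pure amplitude damping shows. If all qubits decay at rate $\Gamma$, then $\bm\Psi_t=T_w^{\otimes N}$, where
\begin{equation}
T_w(Y)=Y+w\,\sigma_-Y\sigma_+,\qquad w=1-e^{-\Gamma t},
\end{equation}
and $T_wT_{w'}=T_{w+w'}$. Given any full-rank state $\tau$, choose $\epsilon>0$ with $T_{-\epsilon}^{\otimes N}(\tau)>0$. Put $J={\rm diag}(1,\sqrt\epsilon)^{\otimes N}$ and $\rho\propto J\,T_{-\epsilon}^{\otimes N}(\tau)\,J$. Then
\begin{equation}
\bm\Psi_t(\rho)\propto J\,T_{-\epsilon(1-w)}^{\otimes N}(\tau)\,J\ \longrightarrow\ J\tau J\qquad(t\to\infty).
\end{equation}
The state $\rho$ has full rank and so lies in $V$. It dies if $\tau$ is in the interior of the separable set, but it is ESD-free if $\tau$ is entangled, because the separable set is closed. For $N=2$ this violates Eq.~(\ref{main}). For general $N$, it shows that ESD under pure amplitude damping contains the separability problem and cannot be decided by vanishing matrix elements. The slightest dephasing on $N-1$ of the qubits makes all these states die.

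In conclusion, we have divided the states of any finite multipartite system according to ESD, for all local Markovian noise that is resolving on all parties but one. The states that die abruptly are the linear combinations of accessible product states. All others disentangle asymptotically and remain distillable at every finite time. Entanglement therefore survives such noise only through a coherence whose hybrid the environment cannot populate, and any admixture of white noise in the preparation removes this protection.

\end{document}
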